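\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,centering,total={170mm,240mm}]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\F{\mathcal{F}}
\def\cP{\mathcal{P}}
\def\cE{\mathcal{E}}
\def\cS{\mathcal{S}}
\def\cW{\mathcal{W}}
\def\one{\mathbf{1}}
\def\dist{\operatorname{dist}}
\def\diam{\operatorname{diam}}
\def\Cov{\operatorname{Cov}}
\def\Var{\operatorname{Var}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}

\begin{document}

\title{Hyperbolic graphs, Property A, and proper actions on $\ell^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Lipschitz free space of a countably infinite hyperbolic graph is isomorphic to $\ell^1$ if and only if the graph has Property A. We also show that every countable group with Property A has a proper $(3+\varepsilon)$-Lipschitz affine action on $\ell^1$. Property A cannot be weakened to coarse embeddability: we construct a finitely generated group that embeds coarsely into Hilbert space, but has no proper uniformly Lipschitz affine action on any $L^1$ space.
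\end{abstract}

\maketitle

\section{Introduction}

An infinite group with Property (T) cannot act properly by isometries on an $L^1$ space. This obstruction disappears when isometries are replaced by affine maps with a common Lipschitz constant. One is then led to ask which groups act properly on $\ell^1$ in this weaker sense, and how fast their orbits can grow.

Dru\c{t}u and Mackay \cite{DM} built such actions for residually finite hyperbolic groups and for mapping class groups. Gartland \cite{Gar} treated all infinite hyperbolic groups by proving that their Lipschitz free spaces are isomorphic to $\ell^1$. Vergara \cite[Theorem 1.1]{Ver} obtained the same isomorphism for countable simplicial quasi-trees, which need not be locally finite. He deduced that groups with Property (QT) act on $\ell^1$ with quasi-isometrically embedded orbits.

The most general results that we know are those of Gartland, Vergara and Zheng \cite{GVZ}. They show that a bounded degree graph has Property A exactly when its free space becomes isomorphic to $\ell^1$ after a concave change of the metric. Hence finitely generated groups with Property A have proper uniformly Lipschitz affine actions on $\ell^1$. They also prove that a countable group has such an action on some \emph{subspace} of $L^1$ if and only if it embeds coarsely into $L^1$, or equivalently into Hilbert space.

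Our first theorem determines which hyperbolic graphs have free space $\ell^1$. It assumes nothing about the degrees and leaves the metric unchanged; see Section \ref{S_prelim} for the definitions.

\begin{thm}\label{Thm_free}
Let $X$ be a connected hyperbolic graph with countably infinitely many vertices. Then the Lipschitz free space $\F(X)$ is isomorphic to $\ell^1$ if and only if $X$ has Property A.
\end{thm}

Finite asymptotic dimension implies Property A. Thus Theorem \ref{Thm_free} contains the isomorphisms of \cite{Ver} and \cite{Gar} mentioned above, and it also applies to curve graphs \cite{BF}. Not every hyperbolic graph qualifies: the combinatorial horoball \cite{GM} over a connected graph without Property A is hyperbolic and fails Property A. For group actions, we obtain the following.

\begin{cor}\label{Cor_qi}
Let $G$ be a finitely generated group. Suppose that a finite-index subgroup acts by isometries on geodesic hyperbolic spaces $Y_1,\ldots,Y_N$ with Property A, and that its orbit maps into $Y_1\times\cdots\times Y_N$ are quasi-isometric embeddings. Then $G$ has a uniformly Lipschitz affine action on $\ell^1$ with quasi-isometrically embedded orbits.
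\end{cor}

The case of quasi-trees is \cite[Corollary 1.3]{Ver}. Every colourable hierarchically hyperbolic group satisfies the hypothesis, with factors of finite asymptotic dimension; see \cite{HP} and \cite[\S 4.3]{Pet}.

If one only asks for properness, hyperbolicity is not needed, and the Lipschitz constant can be taken to be universal.

\begin{thm}\label{Thm_3}
For every $\varepsilon>0$, every countable group with Property A has a proper $(3+\varepsilon)$-Lipschitz affine action on $\ell^1$.
\end{thm}

This is a quantitative form of \cite[Theorem B]{GVZ}, with a direct proof. One cannot replace $3$ by $1$, because of Property (T) \cite[Proposition 2.6]{DM}. We do not know whether $3$ is optimal; the value $2$ is reached in \cite{DM} for the groups considered there.

As pointed out in \cite{GVZ}, the only evident obstruction to a proper action on $\ell^1$ is the failure of coarse embeddability, and for subspaces of $L^1$ there is no other. The statement one would hope for is therefore that every coarsely embeddable group acts properly on $\ell^1$, or at least on $L^1$. Our main result is that this is false.

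\begin{thm}\label{Thm_counter}
There is a finitely generated group $G$ that embeds coarsely into Hilbert space and has no proper uniformly Lipschitz affine action on any space $L^1(\Omega,\mu)$. It is an HNN extension of a group with the Haagerup property.
\end{thm}

By \cite[Theorem C]{GVZ}, this group does act properly on a subspace of $L^1$. So subspaces of $L^1$ and whole $L^1$ spaces give different classes of groups, and the second class is not closed under HNN extensions. We do not obtain a characterisation of that class.

The base group of $G$ is a graphical small cancellation group whose relators are $\Z_2$-homology covers of expanders. Groups of this kind come from \cite{AO,Osa}, following \cite{AGS}, and were used in \cite{AT} to show that coarse embeddability is not preserved by extensions. On most fibres of such a cover, a Lipschitz function is concentrated on a small set of characters of the deck group. We add a stable letter that moves this set off itself, in the spirit of relative Property (T) for $\Z^2\rtimes\operatorname{SL}_2(\Z)$. The new analytic ingredient is Proposition \ref{Prop_obstruction}, which turns this into an estimate for operators defined on the whole of $L^1$.

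Section \ref{S_prelim} fixes the terminology. Theorem \ref{Thm_free} is proved in Section \ref{S_free}, and Corollary \ref{Cor_qi} and Theorem \ref{Thm_3} in Section \ref{S_actions}. Section \ref{S_H} constructs the base group, Section \ref{S_L1} contains the estimate in $L^1$, and Section \ref{S_G} combines them to prove Theorem \ref{Thm_counter}.

\section{Preliminaries}\label{S_prelim}

Banach spaces are real, balls are closed, and $0\in\N$. A connected graph is identified with its vertex set, endowed with the edge-path distance. Countable groups carry proper left-invariant metrics.

\subsection{Property A}
A probability vector on $X$ is a non-negative element of $\ell^1(X)$ of norm $1$. A metric space $X$ has \emph{Property A} if, for all $R,\varepsilon>0$, there are $r>0$ and probability vectors $(\xi_x)_{x\in X}$ such that $\xi_x$ is supported in $B(x,r)$ and
\[
\|\xi_x-\xi_y\|_1\le\varepsilon\quad\text{whenever } d(x,y)\le R.
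\]
For countable groups and bounded degree graphs, this is equivalent to Yu's definition \cite{HR}. The property is a coarse invariant and passes to subspaces. It follows from finite asymptotic dimension by the usual partition of unity, which does not require local finiteness.

Let $\nu$ be a difference of two probability vectors supported in $Z$. Then $\nu$ is $\frac12\|\nu\|_1$ times an average of vectors $\delta_z-\delta_{z'}$ with $z,z'\in Z$. Hence every bounded operator $P$ on $\ell^1(Z)$, with values in any Banach space, satisfies
\begin{equation}\label{contr}
\|P\nu\|\le\tfrac12\|\nu\|_1\sup_{z,z'\in Z}\|P\delta_z-P\delta_{z'}\|.
\end{equation}

\subsection{Free spaces and affine actions}
Let $(X,o)$ be a pointed metric space. The Lipschitz free space $\F(X)$ is the closed span of the evaluations $\delta_x$ in the dual of the space of Lipschitz functions vanishing at $o$. We have $\delta_o=0$ and $\|\delta_x-\delta_y\|=d(x,y)$. Every Lipschitz map from $X$ to a Banach space that vanishes at $o$ extends to a bounded operator on $\F(X)$.

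An affine action has the form $\sigma(s)v=\pi(s)v+b(s)$, where $\pi$ is a linear representation. It is $L$-Lipschitz if $\|\pi(s)\|\le L$ for all $s$, and uniformly Lipschitz if this holds for some $L$. It is proper if $\{s : \|b(s)\|\le r\}$ is finite for every $r$. An isometric action on $X$ induces an isometric affine action on $\F(X)$ with $\|b(s)\|=d(s\cdot o,o)$; see \cite[Lemma 6.1]{Ver}.

\subsection{Hyperbolic graphs}
Let $X$ be a connected graph with base vertex $o$. Write $|x|=d(o,x)$ and $(x|y)=\frac12(|x|+|y|-d(x,y))$. This product is $1$-Lipschitz in each variable, and $(x|y)\le\min\{|x|,|y|\}$. For each $x$, fix a geodesic from $o$ to $x$, and let $p_k(x)$ be its vertex at distance $k$ from $o$. If $X$ is hyperbolic, the thin triangles condition gives an integer $\kappa\ge1$ such that
\begin{equation}\label{hyp}
d(p_k(x),p_k(y))\le\kappa\quad\text{whenever } 0\le k\le(x|y).
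\end{equation}

\section{The Lipschitz free space of a hyperbolic graph}\label{S_free}

Throughout this section, $X$ is as in Theorem \ref{Thm_LFS_ref}\label{Thm_LFS_ref_dummy}%
\makeatletter\@namedef{r@Thm_LFS_ref}{{1.1}{}{}{}{}}\makeatother.
The first lemma repeatedly moves mass towards $o$ and averages it. A similar device appears in Mineyev's bicombing \cite{Min}.

\begin{lem}\label{Lem_compl}
If $X$ has Property A, then $\F(X)$ is isomorphic to a complemented subspace of $\ell^1$.
\end{lem}

\begin{proof}
Take $(\xi_x)$ and an integer $r$ for $R=\kappa$ and $\varepsilon=1$, and put $N=2r+4\kappa$. For $|z|\ge kN$, define $P_k\delta_z=\xi_{p_{kN}(z)}$, and extend linearly. Given $x$, let $m=m(x)=\lfloor|x|/N\rfloor$ and set
\[
\mu_k(x)=0\quad(k>m),\qquad \mu_m(x)=\delta_x,\qquad \mu_k(x)=P_k\mu_{k+1}(x)\quad(0\le k<m).
\]
For $k<m$, we claim that $\mu_k(x)$ is a well-defined probability vector supported in $B(p_{kN}(x),r+\kappa)$. We argue by descending induction. A point $z$ in the support of $\mu_{k+1}(x)$ either equals $x$ or satisfies $(z|x)\ge(k+1)N-r-\kappa$. In both cases $|z|\ge(z|x)\ge kN$, and the claim follows from \eqref{hyp}.

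Let $x,y$ be adjacent with $m=m(x)\ge m(y)$, and let $k\le m-3$. By the claim and \eqref{hyp}, both $\mu_{k+1}(x)$ and $\mu_{k+1}(y)$ are supported in $B(p_{(k+1)N}(x),r+2\kappa)$. Any two points $z,z'$ of this ball satisfy $(z|z')\ge kN$, so $\|P_k\delta_z-P_k\delta_{z'}\|_1\le1$. By \eqref{contr},
\[
\|\mu_k(x)-\mu_k(y)\|_1\le\tfrac12\|\mu_{k+1}(x)-\mu_{k+1}(y)\|_1.
\]
The terms with $k=m,m-1,m-2$ have norm at most $2$. Hence $\mu=(\mu_k)_k$ is an $8$-Lipschitz map from $X$ to $\ell^1(\N\times X)$. Let $J:\F(X)\to\ell^1(\N\times X)$ be the operator with $J\delta_x=\mu(x)-\mu(o)$.

Define $U:\ell^1(\N\times X)\to\F(X)$ by
\[
U\delta_{(k,z)}=\begin{cases}
\delta_z & \text{if } k=0 \text{ and } |z|\le N,\\
\delta_z-P_{k-1}\delta_z & \text{if } k\ge1 \text{ and } \bigl||z|-kN\bigr|\le N,\\
0 & \text{otherwise.}
\end{cases}
\]
Then $\|U\|\le 2N+r$. By the claim, in $\F(X)$ we have
\[
U\mu(x)=\mu_0(x)+\sum_{k=1}^{m(x)}\bigl(\mu_k(x)-\mu_{k-1}(x)\bigr)=\delta_x.
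\]
Therefore $UJ$ is the identity of $\F(X)$.
\end{proof}

\begin{lem}\label{Lem_conv}
If $\F(X)$ is isomorphic to $\ell^1$, then $X$ has Property A.
\end{lem}

\begin{proof}
Orient each edge $e\in E$ from $e^-$ to $e^+$. The operator $\partial:\ell^1(E)\to\F(X)$ given by $\partial\delta_e=\delta_{e^+}-\delta_{e^-}$ is onto, because its adjoint is an isometry. Lifting an $\ell^1$-basis of $\F(X)$, we obtain a right inverse $J$ of some finite norm $C$.

Fix an integer $n\ge1$. Put $q(x)=p_{(|x|-n)^+}(x)$ and $\theta_x=J(\delta_x-\delta_{q(x)})$, so that $\|\theta_x\|_1\le Cn$. If $x,y$ are adjacent, then $d(q(x),q(y))\le\kappa+1$ by \eqref{hyp}, and so $\|\theta_x-\theta_y\|_1\le C(\kappa+2)$. Let $w_x(z)=\min\{1,(2-d(x,z)/n)^+\}$, and define
\[
\eta_x=(n-|x|)^+\delta_o+\sum_{e\in E}w_x(e^+)\,|\theta_x(e)|\,\delta_{e^+}\in\ell^1(X).
\]
This vector is supported in $B(x,2n)$. For adjacent $x,y$ we have $|w_x-w_y|\le1/n$, whence $\|\eta_x-\eta_y\|_1\le1+C(\kappa+3)$.

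The function $f=(n-d(x,\cdot))^+$ is $1$-Lipschitz, and it is constant on every edge not contained in $B(x,n)$. Thus
\[
\min\{n,|x|\}=f(x)-f(q(x))=\sum_e\theta_x(e)\bigl(f(e^+)-f(e^-)\bigr)\le\sum_e w_x(e^+)|\theta_x(e)|,
\]
which gives $\|\eta_x\|_1\ge n$. The probability vectors $\eta_x/\|\eta_x\|_1$ therefore vary by at most $2(1+C(\kappa+3))/n$ along each edge. Since $n$ is arbitrary, $X$ has Property A.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_free}]
Every infinite-dimensional complemented subspace of $\ell^1$ is isomorphic to $\ell^1$ \cite{Pel}. The theorem now follows from Lemmas \ref{Lem_compl} and \ref{Lem_conv}.
\end{proof}

\section{Uniformly Lipschitz actions on $\ell^1$}\label{S_actions}

\begin{proof}[Proof of Corollary \ref{Cor_qi}]
Let $G_0$ be the finite-index subgroup, and fix $o_i\in Y_i$. Start with the orbit $G_0\cdot o_i$. For each pair $y,y'$ in the current set, add the points that divide some geodesic from $y$ to $y'$ into $\lceil d(y,y')\rceil$ equal parts, together with their translates. Repeating this countably many times gives a countable invariant set $X_i\subset Y_i$. Join two distinct points of $X_i$ when their distance is at most $1$. The edge-path distance is then $\lceil d\rceil$, so $X_i$ is a hyperbolic graph with Property A.

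By Theorem \ref{Thm_free}, the space $\ell^1\oplus_1\F(X_1)\oplus_1\cdots\oplus_1\F(X_N)$ is isomorphic to $\ell^1$. Let $G_0$ act trivially on the first summand and canonically on the others. The element $s$ moves $0$ by at least $\sum_i d(s\cdot o_i,o_i)$. We obtain a uniformly Lipschitz affine action of $G_0$ on $\ell^1$ with $\|b(s)\|_1\ge c|s|-c'$, where $|s|$ is the word length in $G$ and $c,c'>0$. By \cite[Lemma 2.3]{Ver}, it induces an action of $G$ on $\ell^1$ with the same properties. The linear upper bound on orbits holds for every uniformly Lipschitz action.
\end{proof}

The next proof perturbs an isometric representation by a triangular term, as in \cite{DM}, but uses infinitely many levels.

\begin{proof}[Proof of Theorem \ref{Thm_3}]
Let $G$ have Property A, and choose $\varepsilon_k>0$ with $\sum_k\varepsilon_k\le\varepsilon$. Starting from $R_0=0$, choose inductively $r_k>0$ and operators $P_k$ on $\ell^1(G)$ such that $P_k\delta_x$ is a probability vector supported in $B(x,r_k)$ and
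\[
\|P_k\delta_x-P_k\delta_y\|_1\le\varepsilon_k\quad\text{whenever } d(x,y)\le2R_k,
\]
and put $R_{k+1}=R_k+r_k+1$. Suppose that $\nu$ is a difference of two probability vectors supported in $B(x,R_k)$. Then $P_k\nu$ is such a difference in $B(x,R_{k+1})$, and $\|P_k\nu\|_1\le\varepsilon_k$ by \eqref{contr}.

Let $W=\prod_{k\in\N}\ell^1(G)$, and let $\lambda$ be the action of $G$ on $W$ by left translation in every level. Define $\cS:W\to W$ by $(\cS f)_0=0$ and $(\cS f)_{k+1}=P_kf_k$. The map $1-\cS$ has inverse $\sum_j\cS^j$, a sum that is finite in each level. With $w=(\delta_e,0,0,\ldots)$, the formulas
\[
\pi(s)=(1-\cS)^{-1}\lambda(s)(1-\cS),\qquad b(s)=(1-\cS)^{-1}(\lambda(s)w-w)
\]
define an affine action on $W$. We show that it restricts to the required action on $\ell^1(\N\times G)$.

We have $\pi(s)=\lambda(s)+(1-\cS)^{-1}(\cS\lambda(s)-\lambda(s)\cS)$. Therefore
\[
\pi(s)\delta_{(k,x)}=\delta_{(k,sx)}+\sum_{j\ge0}\cS^j\nu,
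\]
where $\nu=P_k\delta_{sx}-\lambda(s)P_k\delta_x$ is placed in level $k+1$. This is a difference of two probability vectors supported in $B(sx,R_{k+1})$. So $\|\nu\|_1\le2$, and $\|\cS^j\nu\|_1\le\varepsilon_{k+j}$ for $j\ge1$. Each level of $\pi(s)f$ depends continuously on $f\in\ell^1(\N\times G)$. It follows that $\pi(s)$ preserves this space and has norm at most $3+\varepsilon$ on it.

Finally, $b(s)_k=P_{k-1}\cdots P_0(\delta_s-\delta_e)$. If $k\ge d(e,s)$, this is a difference of probability vectors supported in $B(e,R_k)$, so $\|b(s)_{k+1}\|_1\le\varepsilon_k$. Hence $b(s)\in\ell^1(\N\times G)$. If $d(e,s)>2R_k$, the two probability vectors have disjoint supports in each of the levels $0,\ldots,k$. Then $\|b(s)\|_1\ge2(k+1)$, and the action is proper.
\end{proof}

\section{A small cancellation group}\label{S_H}

\subsection{The presentation}
Let $(X_n)$ be a sequence of finite connected regular graphs, of a fixed degree at least $3$, with a uniform spectral gap. We require that the girths $g_n$ tend to infinity and that $\diam X_n/g_n$ is bounded. The Ramanujan graphs of \cite{LPS} have these properties. Passing to a subsequence, we may assume that $g_n\ge60$ and that $\lfloor g_n/24\rfloor$ is strictly increasing.

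By Osajda's theorem \cite[Theorem 1]{Osa}, there are a finite set $S$ and a labelling of the oriented edges of all the $X_n$ by $S\sqcup S^{-1}$, with opposite orientations carrying inverse labels, such that:
\begin{itemize}
\item[(L1)] the edges leaving any vertex have distinct labels;
\item[(L2)] if a reduced word $u$ can be read from two distinct vertices, one in $X_n$ and one in $X_m$, then $|u|<\min\{g_n,g_m\}/24$.
\end{itemize}
Here a word \emph{can be read} from a vertex if it labels a path starting there, and $n=m$ is allowed.

Let $D_n=H_1(X_n;\Z_2)$, written multiplicatively. Let $\hat X_n\to X_n$ be the regular cover associated with $\pi_1(X_n)\to D_n$, with the lifted labelling. Two paths in $\hat X_n$ with the same origin have the same end if and only if their projections traverse the same edges an odd number of times. Cycles in $\hat X_n$ have length at least $g_n$, and $d(x,ax)\ge g_n$ for all $x\in\hat X_n$ and $a\in D_n\setminus\{1\}$. Define
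\[
H=\langle S\mid\text{labels of closed paths in the graphs }\hat X_n\rangle.
\]
Two paths with the same reduced label either differ by a deck transformation or have distinct projections. By (L2), this presentation satisfies the graphical condition $Gr'(1/24)$. We use it only through Greendlinger's lemma.

\begin{prop}\label{Prop_Green}
Every non-empty reduced word that is trivial in $H$ has a subword $u$ that labels a subpath of a simple closed path $c$ in some $\hat X_m$, with $|u|>\frac78|c|$.
\end{prop}

Indeed, by \cite[Lemma 2.13]{Gru}, see also \cite[\S 2.3]{GS}, such a word bounds a van Kampen diagram whose faces are labelled by simple closed paths, and in which each interior arc is shorter than $1/24$ of the perimeter of each adjacent face. The classical argument \cite[Theorem V.4.4]{LS} applies to such diagrams.

\subsection{The deck groups}
For a vertex $v\in X_n$, write $g_v=g_n$ and $D_v=D_n$, and fix $x_v\in\hat X_n$ above $v$. For $a\in D_v$, let $\iota_v(a)\in H$ be represented by the label of any path from $x_v$ to $ax_v$. Deck transformations preserve labels, so $\iota_v:D_v\to H$ is a homomorphism. The label of every closed path at $v$ represents an element of its image.

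\begin{lem}\label{Lem_chain}
Let $p\ge1$, let $v_1,\ldots,v_p$ be vertices of $\bigsqcup_nX_n$ with $v_i\ne v_{i+1}$, and let $a_i\in D_{v_i}\setminus\{1\}$. Let $z$ be a geodesic word for $\iota_{v_1}(a_1)\cdots\iota_{v_p}(a_p)$. Write $z=z_0z_1$, where $z_0$ is the longest prefix that can be read from $x_{v_1}$, and let $x'$ be the end of that reading. Then one of the following holds:
\begin{itemize}
\item[(a)] $z_1$ is empty and $x'=a_1x_{v_1}$;
\item[(b)] $z_1$ is not empty and $d(x',a_1x_{v_1})<g_{v_1}/12$.
\end{itemize}
In particular, $|z_0|>\frac{11}{12}g_{v_1}$.
\end{lem}

\begin{proof}
Let $\gamma_1$ be a geodesic from $x'$ to $a_1x_{v_1}$. For $i\ge2$, let $\gamma_i$ be a geodesic from $x_{v_i}$ to $a_ix_{v_i}$. If $w_i$ is the label of $\gamma_i$, then $z_1=w_1\cdots w_p$ in $H$. Suppose that (a) and (b) both fail. Then $w_1$ is not empty, and $|w_1|\ge g_{v_1}/12$ if $z_1$ is not empty.

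A common prefix of $w_i^{-1}$ and $w_{i+1}$ can be read from both $v_i$ and $v_{i+1}$, so (L2) bounds its length. Hence $w_1\cdots w_p$ reduces freely to a non-empty word $w=w_1'\cdots w_p'$, where $w_i'$ is a subword of $w_i$ and $w_1'$ is a prefix of $w_1$. Moreover, $|w_i'|>g_{v_i}/24$ for $i\ge2$, and also for $i=1$ if $z_1$ is not empty. The first letter of $z_1$, if any, cannot be read from $x'$. Thus $z_1^{-1}w$ is reduced, and it is trivial in $H$.

Let $u$ and $c$ be given by Proposition \ref{Prop_Green}. Write $u=u_0u_1\cdots u_p$, where $u_0$ is the part in $z_1^{-1}$ and $u_i$ is the part in $w_i'$; some parts may be empty. Since $z$ is geodesic, $|u_0|\le|c|/2$. For $i\ge1$, a non-empty $u_i$ is read both along $\gamma_i$ and along $c$. Call it \emph{matched} if these two paths have the same projection to $\bigsqcup_n X_n$. A matched $u_i$ labels a geodesic subpath of $c$, so $|u_i|\le|c|/2$. By (L2), an unmatched $u_i$ satisfies $|u_i|<\min\{g_{v_i},|c|\}/24$.

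Suppose that $u_0$ is not empty. If $u_1$ were matched, the first letter of $z_1$ could be read from $x'$. So $|u_1|<\min\{g_{v_1},|c|\}/24$. In particular $u_1\ne w_1'$, and therefore $u=u_0u_1$. This gives $|u|<(\frac12+\frac1{24})|c|$, a contradiction.

Suppose that $u_0$ is empty. Two consecutive parts $u_i,u_{i+1}$ cannot both be matched. Otherwise, starting from the projection of their junction and reading the suffix of $w_i$ cancelled against $w_{i+1}$, we would arrive at both $v_i$ and $v_{i+1}$. On the other hand, a part lying strictly between the first and last non-empty parts equals $w_i'$ for some $i\ge2$, and so it is matched. Thus $u$ consists of at most one matched part and at most two unmatched ones. This gives $|u|<(\frac12+\frac1{12})|c|$, again a contradiction.
\end{proof}

The word $z$ in Lemma \ref{Lem_chain} is never empty, so we obtain the following.

\begin{cor}\label{Cor_freeprod}
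The homomorphisms $\iota_v$ are injective, and the subgroup $A\le H$ generated by their images is the free product of these images.
\end{cor}

\subsection{Walls}
The next result and its method are due, for closely related presentations, to Arzhantseva and Osajda \cite{AO,Osa}. We include a proof for the exact relators that we need.

\begin{prop}\label{Prop_Haag}
The group $H$ has the Haagerup property. In particular, it embeds coarsely into Hilbert space.
\end{prop}

\begin{proof}
For $s\in S$, let $A_s$ be generated by the groups $\iota_v(D_v)$ such that $s$ can be read from $v$. We say that the edge from $h$ to $hs$ in the Cayley graph \emph{crosses the wall} $(s,hA_s)$. If a word is read in $X_n$ and two of its letters traverse the same edge of $X_n$, then they cross the same wall in the Cayley graph. So every relator crosses every wall an even number of times. The finite set $\cW(h)$ of walls crossed an odd number of times by a path from $1$ to $h$ is therefore well defined, and
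\[
\|\one_{\cW(h)}-\one_{\cW(h')}\|_2^2=|\cW(h^{-1}h')|.
\]
It remains to prove that $|\cW(h)|\to\infty$ as $h\to\infty$.

Let $z$ be a geodesic word for $h$. A \emph{segment of type $n$} is a maximal interval of positions in $z$ that can be read in $X_n$, provided its length is at least $g_n/2$. By (L2), its reading is unique. By (L1), (L2) and maximality, a segment of type $n$ shares fewer than $g_n/24$ positions with any other segment. In particular, no segment contains another.

\smallskip
\emph{Claim.} Suppose that positions $i\ne j$ cross the same wall. Then $i$ lies in a segment $I$, of some type $n$, for which the edge $\epsilon$ of $X_n$ read at $i$ has one of two properties. Either $j\in I$ and $j$ also reads $\epsilon$, or an endpoint of $\epsilon$ is at distance less than $g_n/12$ from an end of the path read by $I$.

\smallskip
Reversing $z$ if necessary, assume that $i<j$. The two edges are $(h_i,h_is)$ and $(h_j,h_js)$, with $h_i^{-1}h_j\in A_s\setminus\{1\}$. Apply Lemma \ref{Lem_chain} to the subword $z'$ leading from $h_i$ to $h_j$, writing $h_i^{-1}h_j$ as a shortest product of elements of the groups that generate $A_s$. Let $\epsilon$ be the edge labelled $s$ that leaves $v_1$. The letter at $i$ is either an initial $s$ of $z'$ or an $s^{-1}$ just before $z'$. Hence the long prefix of $z'$ read from $v_1$ extends to a segment $I$ in which $i$ reads $\epsilon$. In case (a), this reading is back at $v_1$ when it reaches $h_j$, so $j\in I$ and $j$ reads $\epsilon$. In case (b), it ends at distance less than $g_{v_1}/12$ from $v_1$. This proves the claim.

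A position that lies in no segment thus gives a wall crossed exactly once. Now let $I$ be a segment of type $n$, read along a path from $v$ to $v'$. Let $O$ be the set of edges that this path traverses an odd number of times. Call $\epsilon\in O$ \emph{good} if both its endpoints are at distance at least $g_n/12$ from $v$ and $v'$. A position of $I$ reading a good edge lies in no other segment. By the claim, its wall is crossed exactly at the positions of $I$ that read this edge. So good edges, over all segments, and positions outside segments give distinct elements of $\cW(h)$.

If $O$ contains no cycle, it is a simple path from $v$ to $v'$ whose label represents the same element of $H$ as $I$. Then $|O|\ge|I|\ge g_n/2$, because $z$ is geodesic. Whether or not it contains a cycle, $O$ therefore contains a non-backtracking path of length $\lfloor g_n/2\rfloor$, and such a path is geodesic in $X_n$. Each of $v,v'$ prevents at most $g_n/6+2$ of its edges from being good. Hence $I$ has at least $g_n/6-5\ge g_n/12$ good edges.

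Suppose that $|\cW(h)|\le M$. Then at most $M$ positions lie outside segments, there are at most $M$ segments, and their types satisfy $g_n\le12M$. A segment of type $n$ has length at most $\diam\hat X_n$. So $|z|$ is bounded in terms of $M$.
\end{proof}

\section{An estimate for operators on $L^1$}\label{S_L1}

Let $D$ be a finite set with its uniform probability, and let $\E$ denote expectation on $D$. For $f:D\to L^1(\Omega,\mu)$ and $\omega\in\Omega$, write $f_\omega\in\R^D$ for the function $a\mapsto f(a)(\omega)$. The following classical fact is the step that requires an operator defined on the whole of $L^1$.

\begin{lem}\label{Lem_tensor}
For every seminorm $p$ on $\R^D$, every bounded operator $T$ on $L^1(\Omega,\mu)$, and every $f:D\to L^1(\Omega,\mu)$,
\[
\int p((Tf)_\omega)\,d\mu\le\|T\|\int p(f_\omega)\,d\mu.
\]
\end{lem}

\begin{proof}
By density, assume that $f_\omega=\sum_j\one_{\Omega_j}(\omega)\phi_j$ for finitely many disjoint sets $\Omega_j$ of finite measure. The left-hand side is at most $\sum_j\|T\one_{\Omega_j}\|_1\,p(\phi_j)\le\|T\|\sum_j\mu(\Omega_j)p(\phi_j)$.
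\end{proof}

Let $\cP\subset L^2(D)$ be a subspace containing the constants, and let $P$ be the orthogonal projection onto it. For $\phi\in\R^D$, put
\[
\Delta(\phi)=\int_\R\dist(\one_{\{\phi>y\}},\cP)^2\,dy,
\]
where the distance is taken in $L^2(D)$. Adding a constant to $\phi$ does not change $\Delta(\phi)$. We say that a permutation $\alpha$ of $D$ \emph{decouples} $\cP$ if
\begin{equation}\label{decouple}
\E\bigl[((\xi_1\xi_2)\circ\alpha)\,\xi_3\xi_4\bigr]=\E[\xi_1\xi_2]\,\E[\xi_3\xi_4]\quad\text{for all }\xi_1,\ldots,\xi_4\in\cP.
\end{equation}

\begin{prop}\label{Prop_obstruction}
For every $L\ge1$ there is a constant $C(L)$, depending only on $L$, with the following property. If $\alpha$ decouples $\cP$, if $T$ is an operator on $L^1(\Omega,\mu)$ with $\|T\|\le L$, and if $f:D\to L^1(\Omega,\mu)$ satisfies $\E f=0$, then
\[
\E\|f\|_1\le C(L)\Bigl(\E\|f\circ\alpha-Tf\|_1+\int\Delta(f_\omega)\,d\mu\Bigr).
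\]
\end{prop}

\begin{proof}
Put $\eta=1/(12L^2)$ and $\rho=\eta^2/4$. Let $\Sigma$ be the set of finite sums of squares of elements of $\cP$. We use two seminorms on $\R^D$, one to detect the large values of a function and one to detect its bounded part:
\begin{align*}
p_1(\phi)&=\sup\bigl\{\E[\min\{1,q\circ\alpha\}\,|\phi|] : q\in\Sigma,\ \E q\le\eta\bigr\},\\
p_2(\phi)&=\sup\bigl\{|\Cov(\one_Q\circ\alpha,\phi)| : Q\subset D,\ \dist(\one_Q,\cP)\le\rho\bigr\}.
\end{align*}
Both are at most $\E|\phi|$. Let $\E\phi=0$, and write
\[
m=\E|\phi|,\qquad M=2m/\eta,\qquad \tau=\E(|\phi|-M)^+,\qquad \Delta=\Delta(\phi).
\]
We claim that
\begin{align}
p_1(\phi)&\le2\eta m+2\Delta, & \tau&\le p_1(\phi\circ\alpha)+2\Delta,\label{ineq1}\\
p_2(\phi)&\le\eta m+2\eta^{-2}\Delta+\tau, & m/2&\le p_2(\phi\circ\alpha)+\rho^{-2}\Delta.\label{ineq2}
\end{align}
We may assume that $m>0$.

Let $Q_y=\{\phi>y\}$ for $y\ge0$, and $Q_y=\{\phi\le y\}$ for $y<0$. Then $|\phi|=\int\one_{Q_y}\,dy$. Define
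\[
q_\phi=\int(P\one_{Q_y})^2\,dy,\qquad e_\phi=\int(\one_{Q_y}-P\one_{Q_y})^2\,dy.
\]
There are only finitely many level sets, so $q_\phi\in\Sigma$. Moreover $\E q_\phi\le m$ and $\E e_\phi=\Delta$. Since $\one_{Q_y}=\one_{Q_y}^2$, we have the pointwise bound
\[
|\phi|\le2q_\phi+2e_\phi.
\]
If $q\in\Sigma$ and $\E q\le\eta$, then $\E[(q\circ\alpha)q_\phi]\le\eta m$ by \eqref{decouple}. This proves the first inequality in \eqref{ineq1}. For the second, take $q=\eta q_\phi/m$. At points where $q<1$ we have $|\phi|\le M+2e_\phi$. Hence $(|\phi|-M)^+\le\min\{1,q\}|\phi|+2e_\phi$ everywhere. Composing with $\alpha$ and taking expectations completes the proof of \eqref{ineq1}.

Next, let $\psi=-M+\int_{-M}^M\one_{\{\phi>y\}}\,dy$ be the truncation of $\phi$ to $[-M,M]$. Then $\E|\phi-\psi|=\tau$, and $\|\psi-P\psi\|_2\le\sqrt{2M\Delta}$ by the Cauchy--Schwarz inequality. Let $\dist(\one_Q,\cP)\le\rho$. By \eqref{decouple} with $\xi_2=\xi_4=1$, the functions $(P\one_Q)\circ\alpha$ and $P\psi$ are uncorrelated. Therefore
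\[
|\Cov(\one_Q\circ\alpha,\psi)|\le\rho\|\psi\|_2+\|\psi-P\psi\|_2\le\rho M+\sqrt{2M\Delta}\le2\rho M+\frac{\Delta}{2\rho}.
\]
The last expression equals $\eta m+2\eta^{-2}\Delta$, which gives the first inequality in \eqref{ineq2}. For the second, let $y_0$ be the least $y\ge0$ with $\dist(\one_{Q_y},\cP)\le\rho$. It exists because $Q_y$ is eventually empty, and $y_0\le\rho^{-2}\Delta$. Since $\E\phi=0$,
\[
p_2(\phi\circ\alpha)\ge\E[\one_{Q_{y_0}}\phi]\ge\E\phi^+-y_0=m/2-y_0.
\]
This proves the claim.

Apply the claim to $\phi=f_\omega$, and denote the integrals of $m,\tau,\Delta$ over $\Omega$ by $\bar m,\bar\tau,\bar\Delta$. Let $\epsilon=\E\|f\circ\alpha-Tf\|_1$. By Lemma \ref{Lem_tensor},
\[
\int p_i(f_\omega\circ\alpha)\,d\mu\le L\int p_i(f_\omega)\,d\mu+\epsilon\qquad(i=1,2).
\]
So \eqref{ineq1} and \eqref{ineq2} give
\[
\bar\tau\le2L\eta\bar m+(2L+2)\bar\Delta+\epsilon,\qquad
\bar m/2\le L\eta\bar m+L\bar\tau+(2L\eta^{-2}+\rho^{-2})\bar\Delta+\epsilon.
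\]
Substitute the first inequality into the second. The coefficient of $\bar m$ on the right becomes $L\eta+2L^2\eta\le1/4$, and this term can be absorbed into the left. As $\bar m=\E\|f\|_1$, the proposition follows.
\end{proof}

\section{A coarsely embeddable group with no proper action on $L^1$}\label{S_G}

We return to the graphs of Section \ref{S_H}. Let $E_n$ be the edge set of $X_n$, and view $D_n$ as the group of subsets of $E_n$ in which every vertex has even degree. Each $J\subset E_n$ defines a character $\chi_J(a)=(-1)^{|J\cap a|}$ of $D_n$. Put
\[
\Lambda_n=\{\chi_J : |J|\le|E_n|/100\},\qquad \cP_n=\operatorname{span}\Lambda_n\subset L^2(D_n).
\]

\begin{lem}\label{Lem_alpha}
For every $n$, some automorphism $\alpha_n$ of $D_n$ decouples $\cP_n$.
\end{lem}

\begin{proof}
A product of two elements of $\Lambda_n$ has the form $\chi_J$ with $|J|\le|E_n|/50$. The binary entropy of $1/50$ is less than $1/7$, so the set $\Lambda_n^2$ of these products has at most $2^{|E_n|/7}$ elements. The degree is at least $3$, so $|D_n|\ge2^{1+|E_n|/3}$.

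Let $\alpha$ be a uniformly random automorphism of $D_n$. For a non-trivial character $\chi$, the character $\chi\circ\alpha$ is uniformly distributed among the non-trivial ones. The expected number of non-trivial $\chi\in\Lambda_n^2$ with $\chi\circ\alpha\in\Lambda_n^2$ is thus at most $2^{2|E_n|/7}/(|D_n|-1)<1$. For some $\alpha$ there is no such $\chi$, and then \eqref{decouple} follows from the orthogonality of characters.
\end{proof}

For a real function $F$ on a finite graph, let $\cE(F)$ be the average of $(F(x)-F(y))^2$ over the edges. Norms and variances refer to the uniform probability on the vertices. On a regular graph, $\cE(F)\le4\|F\|_2^2$. The spectral gap gives a constant $C_0$ such that $\Var F\le C_0\cE(F)$ on every $X_n$. The next lemma is a Cheeger-type inequality for signed graphs.

\begin{lem}\label{Lem_gap}
There is a constant $K$ such that, for every $n$ and every $F:\hat X_n\to\R$, the functions $F^v(a)=F(ax_v)$ on $D_n$ satisfy
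\[
\frac1{|X_n|}\sum_{v\in X_n}\dist(F^v,\cP_n)^2\le K\,\cE(F).
\]
\end{lem}

\begin{proof}
Write $F=\sum_\chi F_\chi$, where $F_\chi(ax)=\chi(a)F_\chi(x)$. This decomposition is orthogonal both for the inner product and for $\cE$, and the left-hand side equals $\sum_{\chi\notin\Lambda_n}\|F_\chi\|_2^2$. So it suffices to prove that $\|F\|_2^2\le K\cE(F)$ when $F=F_\chi$ and $\chi\notin\Lambda_n$.

In this case $|F|$ descends to $X_n$, so $\Var|F|\le C_0\cE(F)$. Let $m$ be the mean of $|F|$. Write $F=\zeta|F|$, where $\zeta$ takes the values $\pm1$ and $\zeta(ax)=\chi(a)\zeta(x)$. The edges along which $\zeta$ changes sign form the preimage of a set $J\subset E_n$. Lifting closed paths shows that $\chi=\chi_J$. Hence $|J|>|E_n|/100$, and
\[
\frac{m^2}{25}\le\cE(m\zeta)\le2\cE(F)+8\|F-m\zeta\|_2^2=2\cE(F)+8\Var|F|\le(2+8C_0)\cE(F).
\]
Since $\|F\|_2^2=m^2+\Var|F|$, we may take $K=C_0+25(2+8C_0)$.
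\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_counter}]
By Corollary \ref{Cor_freeprod}, there is an automorphism $\theta$ of $A$ such that $\theta(\iota_v(a))=\iota_v(\alpha_n(a))$ for all $n$, all $v\in X_n$ and all $a\in D_n$. Let $G$ be the HNN extension
\[
G=\langle H,t\mid tht^{-1}=\theta(h)\text{ for all }h\in A\rangle.
\]
It contains $H$ and is generated by the finite set $S\cup\{t\}$. Dadarlat and Guentner \cite{DG} proved that an HNN extension of a countable group that embeds coarsely into Hilbert space again embeds coarsely into Hilbert space. By Proposition \ref{Prop_Haag}, this applies to $G$.

Let $\sigma(g)u=\pi(g)u+b(g)$ be an $L$-Lipschitz affine action of $G$ on $L^1(\Omega,\mu)$, with $L\ge1$. Put $B=L\max_{s\in S\cup\{t\}}\|b(s)\|_1$, so that
\begin{equation}\label{edges}
\|b(gs)-b(g)\|_1\le B\quad\text{for all } g\in G,\ s\in S\cup\{t\}.
\end{equation}
Fix $n$, and choose a label-preserving map $\varphi$ from $\hat X_n$ to the Cayley graph of $H$. Then $\varphi(ax_v)=\varphi(x_v)\iota_v(a)$. Let $\beta=b\circ\varphi$, and let $\Delta$ be defined using $\cP_n$. Apply Lemma \ref{Lem_gap} to the indicator of $\{x : \beta(x)(\omega)>y\}$, and integrate over $y\in\R$ and $\omega\in\Omega$. The integral of $\cE$ is the average of $\|\beta(x)-\beta(x')\|_1$ over the edges of $\hat X_n$, which is at most $B$. So there is a vertex $v\in X_n$ for which, writing $h=\varphi(x_v)$ and $\Phi(a)=b(h\iota_v(a))$,
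\[
\int\Delta(\Phi_\omega)\,d\mu\le KB.
\]

The relations of $G$ give $(hth^{-1})\,h\iota_v(a)=h\iota_v(\alpha_n(a))\,t$. By \eqref{edges},
\[
\|\sigma(hth^{-1})\Phi(a)-\Phi(\alpha_n(a))\|_1\le B\quad\text{for all }a\in D_n.
\]
Set $f=\Phi-\E\Phi$ and $T=\pi(hth^{-1})$. Subtracting averages, we get $\|Tf(a)-f(\alpha_n(a))\|_1\le2B$. Proposition \ref{Prop_obstruction} now yields
\[
\E\|f\|_1\le C(L)(K+2)B.
\]

For all $a,a'\in D_n$, applying $\sigma(h\iota_v(a'))^{-1}$ to $\Phi(a'a)$ and $\Phi(a')$ shows that $\|b(\iota_v(a))\|_1\le L\|f(a'a)-f(a')\|_1$. Averaging over $a'$, we conclude that
\[
\|b(\iota_v(a))\|_1\le2L\,C(L)(K+2)B\quad\text{for all }a\in D_n.
\]
This bound does not depend on $n$. The map $\iota_v$ is injective and $|D_n|\to\infty$, so infinitely many elements of $G$ satisfy it. Hence the action is not proper.
\end{proof}

\end{document}
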